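\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pm}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Random minimax games and mode locking of lattice fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymptotic value of the minimax game on a tree whose edges carry independent Bernoulli$(p)$ rewards. Devroye and Kamoun showed that it is a continuous function of $p$, with flat pieces at the two ends and, for large branching numbers, in the middle. We prove that it is a devil's staircase, with a flat piece at every rational height, when each vertex has $b+\mathrm{Poisson}(\lambda)$ children, for every $b\ge2$ and all but countably many $\lambda$. On the $b$-ary tree with $b$ large, we obtain infinitely many flat pieces, including all heights with denominators up to order $b/\log^2b$. The same method gives mode locking at every rational speed for fronts in coupled map lattices with analytic local maps.
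\end{abstract}

\section{Introduction}

The recursion
\be\label{game}
V_{n+1}=\max_i\Big(\xi_i+\min_j\big(\xi_{ij}+V_n^{ij}\big)\Big),\qquad V_0=0,
\ee
is a classical model of a game in which nearby positions have correlated values~\cite{KM,Nau}. Two players take turns moving a token down a tree whose edges carry independent rewards $\xi$. Both see the whole tree. The first player maximizes the total reward along the path, and the second minimizes it. Here, $V_n$ is the value of the game with $n$ moves for each player, and the $V_n^{ij}$ are independent copies of $V_n$. We consider the simplest rewards:
\be
\Pm(\xi=1)=p,\qquad \Pm(\xi=0)=1-p.
\ee

In 1996, Devroye and Kamoun~\cite{DK} proved that on the $b$-ary tree $V_n/n$ converges to a constant $c(p)\in[0,2]$ that depends continuously on $p$. They also found that the graph of $c$ has flat pieces: $c=0$ near $p=0$, $c=2$ near $p=1$ and, for large $b$, $c=1$ on an interval around $p=1/2$. To our knowledge, no other flat piece has been identified, and the shape of $c$ between these three has remained open. The fair case $p=1/2$ was recently studied in detail by Angel, Ray and Spinka~\cite{ARS}, and tightness for related recursions was proved in~\cite{KRZ}.

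Let us call a value $r$ \emph{locked} if $c^{-1}(r)$ is an interval of positive length. If all rationals in $[0,2]$ are locked, then $c$ is a devil's staircase: it is continuous, nondecreasing and not constant, yet it is locally constant on an open dense set.

The same question arises for the speed of fronts in the coupled map lattice
\be\label{cml}
y_{t+1}(k)=(1-p)g(y_t(k))+p\,g(y_t(k-1)),\qquad k\in\Z,
\ee
where the local map $g$ has two superstable states. Carretero-Gonz\'alez, Arrowsmith and Vivaldi~\cite{CAV} proved that the speed is a devil's staircase for a piecewise linear $g$, and gave evidence that locking occurs for a much wider class of maps. Coutinho and Fernandez obtained a staircase for discontinuous piecewise affine maps~\cite{CF1}, and proved the existence of fronts and the continuity of their speed for general bistable maps~\cite{CF2}. We know of no proof of locking at all rational speeds for a smooth, strictly monotone local map.

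In this paper, we obtain the staircase in both settings. Suppose that each vertex of the game tree has $b+\mathrm{Poisson}(\lambda)$ children, independently, with any $b\ge2$. We show that each rational is locked for all but finitely many $\lambda\ge0$. Thus, $c$ is a devil's staircase for all but countably many $\lambda$ (Theorem~\ref{thm-gw}). For \eqref{cml}, we show that every symmetric S-shaped analytic map with superstable endpoints belongs to an explicit analytic family in which all but countably many members produce a devil's staircase (Theorem~\ref{thm-cml}).

The $b$-ary tree itself is the case $\lambda=0$, and there we fall short of the full staircase. We prove that, for large $b$, every rational with denominator at most $b/(25\log^2b)$ is locked, and so is $1/Q$ for every $Q\ge1$ (Theorems~\ref{thm-den} and~\ref{thm-inf}). In particular, $c$ has infinitely many flat pieces.

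The proof follows an analogy with circle maps~\cite{Herman}, for which a rational rotation number is locked unless an iterate of the map is the identity. Here, a rational speed is locked unless there is a whole curve of fronts with that speed. Such curves do occur, as the fair game on the binary tree shows. We prove that if they exist for a set of $\lambda$ with an accumulation point, then they exist for all $\lambda$. This is impossible for large $\lambda$, because a front then forgets its phase in a single move. Several ingredients are standard in the theory of traveling waves: finite boxes with a phase condition~\cite{BNS}, counter-propagation at the unstable state~\cite{FZ}, and a scalar reduction near a front, as in the study of pinning~\cite{HMP}.

Section~\ref{sec:fronts} derives the recursion and constructs the fronts. Section~\ref{sec:lock} contains the continuation argument. We apply it to games and to coupled map lattices in Section~\ref{sec:ex}.

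Throughout, $q=1-p$, the norm of a sequence is its supremum norm, and $C$ denotes a constant that may change from line to line.

\section{Game trees and lattice fronts}\label{sec:fronts}

\subsection{The recursion for the value}

For a map $g:[0,1]\to[0,1]$ and a sequence $x:\Z\to[0,1]$, we set
\be\label{ops}
(Ax)(k)=q\,x(k)+p\,x(k-1),\qquad Nx=g(Ax),\qquad T=N\circ N.
\ee
Consider the game with $b+\mathrm{Poisson}(\lambda)$ children, and let $F_n(k)=\Pm(V_n\le k)$. Whether a value exceeds a given level is decided by a threshold vote among the children, as in~\cite{AHR,KRZ}. If each child votes yes with probability $y$, then no child does with probability
\be\label{g}
g(y)=(1-y)^be^{-\lambda y}.
\ee
The distribution function of $\xi+V_n$ is $AF_n$. Hence, the minimum in \eqref{game} exceeds $k$ with probability $z(k)=g(AF_n(k))$. Each term of the maximum then exceeds $k$ with probability $Az(k)$, and we get
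\be\label{rec}
F_{n+1}=TF_n,\qquad F_0=H:=\one_{\{k\ge0\}}.
\ee

We will study \eqref{rec} for a wider class of maps. Call $g$ \emph{admissible} if it is a bijection of $[0,1]$, analytic near $[0,1]$, with $g'\ne0$ on $(0,1)$, and if $f=g\circ g$ has exactly one fixed point $\theta\in(0,1)$, with
\be\label{adm}
f'(0)=f'(1)=0,\qquad f'(\theta)>1.
\ee
Then $g(\theta)=\theta$, while $f(s)<s$ on $(0,\theta)$ and $f(s)>s$ on $(\theta,1)$. Moreover,
\be\label{super}
f(s)\le Cs^2,\qquad 1-f(s)\le C(1-s)^2.
\ee

The map \eqref{g} is admissible for $b\ge2$ and $\lambda\ge0$. Indeed, $g'(1)=0$, which gives $f'(0)=f'(1)=0$. The function
\[
\log|g'(y)|=(b-1)\log(1-y)+\log(b+\lambda(1-y))-\lambda y
\]
is strictly concave. Hence $g$, and with it $f$, has negative Schwarzian derivative on $(0,1)$, so that $f'$ has no local minimum there. By the mean value theorem, $f'=1$ somewhere on each side of any interior fixed point. Therefore, $f'>1$ at every interior fixed point, and there is exactly one.

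For any admissible $g$, the operator $T$ preserves order, commutes with shifts, and maps nondecreasing sequences to nondecreasing sequences. For such a sequence,
\be\label{sand}
f(F(k-2))\le TF(k)\le f(F(k)),
\ee
and $TF$ is nonincreasing in $p$. The last property is clear if $g$ increases. If $g$ decreases, raising $p$ raises the nonincreasing sequence $z=NF$, and so raises $Az$ both through $z$ and through the weights. In general, we write $V_n$ for a random variable with the distribution function $F_n$ given by \eqref{rec}. It takes values in $[0,2n]$ and is stochastically nondecreasing in $p$.

\subsection{Fronts with a prescribed phase}\label{sec:exist}

Fix a rational $r=P/Q\in(0,2)$ in lowest terms, and put $R=2Q-P$ and
\be
Su(k)=T^Qu(k+P).
\ee
This is a nondecreasing function of the values $u(l)$ with $k-R\le l\le k+P$. It is strictly increasing in $u(k+P)$ if $p<1$, in $u(k-R)$ if $p>0$, and in all of these values if $0<p<1$. A \emph{front} of speed $r$ is a nondecreasing sequence such that
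\be\label{front}
Su=u,\qquad u(-\infty)=0,\qquad u(+\infty)=1.
\ee
We call $u(0)$ its \emph{phase}. We will prescribe the speed and the phase, and look for $p$.

We begin with a compactness property. Let admissible maps $g_j$ converge uniformly to an admissible map $g$, let $p_j\to p\in[0,1]$, and let $S_j$ be the corresponding operators. Suppose that the $u_j$ are nondecreasing, with $u_j(0)\to a\in(0,1)$. Assume either that they are fronts, or that $S_ju_j=u_j$ on $[-j,j]$, with $u_j=0$ to the left of this interval and $u_j=1$ to the right. We claim that a subsequence converges uniformly to a front of phase $a$.

A pointwise subsequential limit $u$ solves $Su=u$. Its limits at infinity are fixed points of $f$, so $u(-\infty)\in\{0,\theta\}$ and $u(+\infty)\in\{\theta,1\}$. If these limits are $0$ and $1$, the convergence is uniform by monotonicity. Suppose that one of them is $\theta$, and consider first the case $r\ge2p$.

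Fix $\theta'\in(\theta,1)$, and let $k_j$ be the first site where $u_j\ge\theta'$. These sites are bounded below. Along a subsequence, $u_j(k_j+\cdot)$ converges to some $w$, and $k_j$ is either constant or tends to $+\infty$. In the first case $u(+\infty)=1$, so $u(-\infty)=\theta$. In the second case $u(+\infty)=\theta$. Either way,
\be
w\ge\theta,\qquad w(-1)\le\theta'\le w(0),\qquad Sw(k)=w(k)\ \hbox{ for }k<0.
\ee
It follows that $w(-\infty)=\theta$. As $p<1$, downward induction in $k$ shows that $w>\theta$ everywhere.

The linearization of $S^n$ at the constant $\theta$ is
\be
\phi\mapsto f'(\theta)^{nQ}\,\E\,\phi(\cdot+nP-B),\qquad B\sim\mathrm{Binomial}(2nQ,p).
\ee
Since $nP\ge\E B$, we may fix $n$ so that $\Pm(B\le nP)\ge1/3$ and $f'(\theta)^{nQ}\ge6$. Take $k$ very negative, so that $\delta=w(k)-\theta>0$ is small. Then
\[
w(k)=S^nw(k)\ge S^n\big(\theta+\delta\one_{[k,\infty)}\big)(k)\ge\theta+2\delta-o(\delta),
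\]
a contradiction. If $r\le2p$, we center at the last site where $u_j\le\theta/2$ and argue in the same way at $+\infty$, with all inequalities reversed. This proves the claim.

Now fix $g$ and $a\in(0,1)$. Consider nondecreasing vectors $u\in[0,1]^{[-j,j]}$, extended by $0$ on the left and $1$ on the right. By Brouwer's theorem, the map
\be
(u,p)\mapsto\Big(Su\big|_{[-j,j]},\ \max\{0,\min\{1,p+u(0)-a\}\}\Big)
\ee
has a fixed point. If $p=0$ there, then $u(k)=f^Q(u(k+P))$ on $[-j,j]$. This forces $u(0)=1$, and the second coordinate is not fixed. Likewise, $p=1$ forces $u(0)=0$ and is impossible. Hence $u(0)=a$, and we may let $j\to\infty$. We have obtained the following.

\begin{prop}\label{prop-exist}
Let $g$ be admissible, $r\in(0,2)$ be rational and $a\in(0,1)$. Then there is $p\in[0,1]$ for which a front of speed $r$ and phase $a$ exists.
\end{prop}

\subsection{The speed}

Let $u$ be a front of speed $r$. By \eqref{sand},
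\[
f^Q(u(k-R))\le u(k)\le f^Q(u(k+P)).
\]
Together with \eqref{super}, this shows that $u$ approaches its limits faster than any exponential. Fix $\delta>0$, and let $u^{(n)}$ equal $u$ on $[-\delta n,\delta n]$, $0$ to the left and $1$ to the right. As $T$ is Lipschitz,
\be
\|T^nu-T^nu^{(n)}\|\le C^n\|u-u^{(n)}\|\to0.
\ee
The sequence $u^{(n)}$ lies between two shifts of $H$ by at most $\delta n+1$, while $T^{jQ}u=u(\cdot-jP)$. Since $\delta$ is arbitrary, $V_n/n\to r$ in probability.

For each rational $r\in(0,2)$, choose $p_r$ that carries a front of speed $r$. Given $p$, let $c(p)$ be the supremum of $0$ and of those $r$ with $p_r\le p$. Monotonicity in $p$ shows that $V_n/n\to c(p)$ in probability. The function $c$ is nondecreasing and takes all rational values in $(0,2)$, with $c(0)=0$ and $c(1)=2$. Hence, it is continuous.

The values $0$ and $2$ are always locked. To see this, choose $\delta\in(0,1)$ with $f(1-\delta)\ge1-\delta/2$. Since $|TF(0)-f(F(0))|\le Cp$, for small $p$ we have $F_n(0)\ge1-\delta$ for all $n$, and $c(p)=0$. The argument near $p=1$ is the same.

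Let us call a rational $r\in(0,2)$ \emph{free} if a single value of $p$ carries fronts of speed $r$ with every phase $a\in(0,1)$. If $r$ is not locked, then all the values of $p$ given by Proposition~\ref{prop-exist} coincide. We collect these facts in one statement.

\begin{prop}\label{prop-speed}
Let $g$ be admissible. Then $V_n/n\to c(p)$ in probability, where $c$ is continuous and nondecreasing from $[0,1]$ onto $[0,2]$. If $p$ carries a front of speed $r$, then $c(p)=r$. The values $0$ and $2$ are locked, and so is every rational $r\in(0,2)$ that is not free.
\end{prop}

\section{Locking in analytic families}\label{sec:lock}

In this section, $g_\lambda$, $\lambda\ge0$, is a family of admissible maps that is jointly analytic near $[0,1]\times[0,\infty)$, and $r\in(0,2)$ is a fixed rational. In Section~\ref{sec:pert}, we find conditions on a front that imply locking. In Section~\ref{sec:slide}, we show that if these fail, the front lies on a curve of fronts. We continue such curves in $\lambda$ in Section~\ref{sec:cont}, which leads to Theorem~\ref{thm-main}.

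\subsection{Perturbations of a front}\label{sec:pert}

Let $u$ be a front at the parameters $(p,\lambda)$. By Proposition~\ref{prop-speed}, $0<p<1$. If $u(k)=u(k+1)$, the strict monotonicity of $S$ gives the same equality at $k\pm1$, and then everywhere, which is impossible. Thus, $u$ is strictly increasing and $0<u<1$.

Near $u$, the operator $S$ is analytic on $\ell^\infty(\Z)$, jointly with its parameters. Its derivative $L=DS(u)$ is a band matrix, with $L(k,l)>0$ exactly when $k-R\le l\le k+P$. By \eqref{adm},
\be\label{rows}
(L\one)(k)\to0\quad\hbox{ as }|k|\to\infty.
\ee
Hence $L$ is compact, positive and irreducible, and it maps $\ell^\infty$ into $c_0$. Its spectral radius $\rho$ is at least $L(0,0)>0$. By the Perron--Frobenius theorem for such operators~\cite[Theorem V.5.2]{Sch}, $\rho$ is an algebraically simple eigenvalue, with strictly positive right and left eigenvectors $e\in c_0$ and $e^*\in\ell^1$. By the stability of isolated eigenvalues~\cite[Chapter IV]{Kato}, $\rho$ varies continuously with the front and the parameters, and it remains the only eigenvalue in a fixed neighborhood.

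A perturbation of $u$ may leave $[0,1]$, so we need to control truncations. Let $v\to u$ in $\ell^\infty$, and let $S'$ correspond to parameters $(p',\lambda')\to(p,\lambda)$, with $\lambda'\ge0$. Write $\bar v$ for the truncation of $v$ to $[0,1]$. The support of $v-\bar v$ escapes to infinity, so \eqref{rows} gives $\|S'v-S'\bar v\|=o(\|v-\bar v\|)$. As $S'\bar v$ takes values in $[0,1]$, we also have $\|v-\bar v\|\le\|v-S'\bar v\|$. Therefore, eventually,
\be\label{trunc}
\|v-\bar v\|\le2\|S'v-v\|,\qquad \|S'v-S'\bar v\|=o(\|S'v-v\|).
\ee
We draw two consequences.

The first is that \emph{every solution of $S'v=v$ close to $u$ is a front}. It takes values in $[0,1]$ by \eqref{trunc}. The number $s=\limsup_{k\to-\infty}v(k)$ is small and satisfies $s\le Cs^2$, so $s=0$. Similarly, $v(+\infty)=1$. The increments $D(k)=v(k+1)-v(k)$ solve $D=\tilde LD$, where $\tilde L\ge0$ is the average of $DS'$ along the segment from $v$ to its shift. Outside a fixed finite set, the row sums of $\tilde L$ are at most $1/2$. Inside this set, $D>0$ because $v$ is close to $u$. Hence, the negative part of $D$ satisfies $\|D^-\|\le\|D^-\|/2$, and $v$ is nondecreasing.

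The second is that \emph{$r$ is locked if there are $v_j\to u$ and $\eta_j>0$ such that}
\be\label{barrier}
-C\eta_j\le Sv_j-v_j\le-\eta_j.
\ee
Fix a large $j$ and drop the index. By \eqref{trunc}, $S\bar v\le v-\eta/2$. The number $s=\limsup_{k\to+\infty}(1-\bar v(k))$ is small, so
\[
\liminf_{k\to+\infty}v(k)\ge f^Q(1-s)+\eta/2\ge1-s+\eta/2.
\]
This forces $s=0$, and then $\bar v(k)=1$ for all $k$ beyond some $k_0$. For all $p'$ close to $p$, and the same $\lambda$, we have $S'\bar v\le\min(v,1)\le\bar v$. Comparing $H(\cdot-k_0)$ with $\bar v$, we find that, at the parameter $p'$,
\[
\Pm(V_{nQ}\le nP+k-k_0)\le\bar v(k)\quad\hbox{ for all }n\hbox{ and }k.
\]
The right side is below $1/2$ for a suitable $k$, so $c(p')\ge r$. Since $c(p)=r$ and $c$ is nondecreasing, $c=r$ on an interval to the left of $p$. In the same way, if $\eta_j\le Sv_j-v_j\le C\eta_j$, then $c=r$ on an interval to the right of $p$.

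\subsection{Sliding fronts}\label{sec:slide}

Suppose first that $\rho\ne1$. Take $\phi=\pm e+\kappa\one$, with the sign chosen so that $\pm(\rho-1)<0$. Then
\[
L\phi-\phi=-|\rho-1|e+\kappa(L\one-\one).
\]
For small $\kappa>0$, this is bounded above by a negative constant, because of \eqref{rows} and $e>0$. Thus, $v=u+\tau\phi$ satisfies \eqref{barrier} as $\tau\downarrow0$, and $r$ is locked.

Suppose now that $\rho=1$. For $(a,p',\lambda')$ near $(u(0),p,\lambda)$, we look for a sequence $v$ and a number $M$ such that
\be\label{chart}
S'v=v+M\one,\qquad v(0)=a.
\ee
The linearization $(\phi,M)\mapsto(L\phi-\phi-M\one,\phi(0))$ is Fredholm of index zero. It is injective: for an element of its kernel, pairing with $e^*$ gives $M=0$, so $\phi$ is a multiple of $e$, and $\phi(0)=0$ gives $\phi=0$. By the implicit function theorem, \eqref{chart} has a unique solution near $(u,0)$, and both $v(a,p',\lambda')$ and $M(a,p',\lambda')$ are analytic.

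Differentiating \eqref{chart} in $p'$ and pairing with $e^*$, we obtain at the base point
\be\label{Mp}
\partial_{p'}M=\frac{\langle e^*,\partial_pS(u)\rangle}{\langle e^*,\one\rangle}<0.
\ee
Here, the contributions of the $2Q$ factors $N$ to $\partial_pS(u)$ are all nonpositive, as explained after \eqref{sand}. That of the first factor is negative, since $u$ is strictly increasing and $g'\ne0$ on $(0,1)$.

If $M(\cdot,p,\lambda)$ does not vanish identically, then it is nonzero, with a fixed sign, along a sequence $a_j\to u(0)$. The corresponding $v_j$ satisfy \eqref{barrier} or its counterpart, with $\eta_j=|M|$, and $r$ is again locked. We call a front \emph{sliding} in the remaining case, that is, if
\be
\rho=1\quad\hbox{ and }\quad M(\cdot,p,\lambda)\equiv0.
\ee
Let $Z$ be the set of $\lambda\ge0$ for which there is a sliding front of speed $r$, at some $p$. In view of Proposition~\ref{prop-exist}, we have shown that
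\be\label{inZ}
\hbox{$r$ is locked for every $\lambda\notin Z$.}
\ee

\subsection{Continuation in the parameter}\label{sec:cont}

We need two observations about the solutions of \eqref{chart}.

(i) Let $u$ be a front with $\rho=1$, and suppose that $M(\cdot,p',\lambda')\equiv0$ for some nearby parameters with $\lambda'\ge0$. Then, for $a$ near $u(0)$, all $v(a,p',\lambda')$ are sliding fronts. They are fronts by Section~\ref{sec:pert}. The nonzero sequence $\partial_av$ is fixed by $DS'(v)$, so $1$ is an eigenvalue. It is the spectral radius, since the latter is the only eigenvalue near $1$. Finally, by local uniqueness, the function $M$ built at $v$ is the one built at $u$.

(ii) Let sliding fronts $u_j$, at the parameters $(p_j,\lambda_j)\to(p,\lambda)$, converge uniformly to a front $u$. Then $u$ has $\rho=1$ by continuity. For large $j$, local uniqueness shows that the function $M(\cdot,p_j,\lambda_j)$ built at $u$ vanishes near $u_j(0)$. By analyticity, it vanishes on a fixed interval around $u(0)$.

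Suppose that $(p,\lambda)$ carries a sliding front. The set of phases of sliding fronts at $(p,\lambda)$ is open by (i). It is closed in $(0,1)$ by (ii) and the compactness property of Section~\ref{sec:exist}. Therefore, it is all of $(0,1)$, and
\be\label{Zfree}
\hbox{$r$ is free for every $\lambda\in Z$.}
\ee

Next, let distinct $\lambda_j\in Z$ converge to $\lambda\ge0$. Choose sliding fronts $u_j$ of phase $1/2$ at $(p_j,\lambda_j)$. Along a subsequence, $p_j\to p$ and $u_j$ converges uniformly to a front $u$, to which (ii) applies. By \eqref{Mp}, the zero set of $M$ is locally the graph of an analytic function $p'=\pi(a,\lambda')$. By (ii), $\pi(\cdot,\lambda_j)\equiv p_j$. Thus, for each $a$, the analytic function $\partial_a\pi(a,\cdot)$ vanishes at infinitely many $\lambda_j$, and hence identically. This means that $\pi$ depends on $\lambda'$ only, and
\be
M(\cdot,\pi(\lambda'),\lambda')\equiv0\quad\hbox{ for all $\lambda'$ near $\lambda$.}
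\ee
By (i), $Z$ contains a neighborhood of $\lambda$ in $[0,\infty)$.

We see that the set of accumulation points of $Z$ is both open and closed in $[0,\infty)$, and is contained in $Z$. Hence, either $Z=[0,\infty)$ or $Z$ has no accumulation point. Combining this with \eqref{inZ} and \eqref{Zfree}, we arrive at our main tool.

\begin{thm}\label{thm-main}
Let $g_\lambda$, $\lambda\ge0$, be an analytic family of admissible maps, and let $r\in(0,2)$ be rational. If $r$ is not free for all sufficiently large $\lambda$, then $r$ is locked for all but finitely many $\lambda\ge0$.
\end{thm}

\section{Examples of mode locking}\label{sec:ex}

It remains to show that a given speed is not free when $g$ is steep. The idea is that two fronts with different phases become almost identical after one application of $N$, and one period is too short to separate them again.

\subsubsection*{Games with many moves}

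Let $g$ be given by \eqref{g}, and suppose that the mean number of children $m=b+\lambda$ is large. We will use the bounds
\be\label{gb}
1-my\le g(y)\le e^{-my},\qquad |g'(y)|\le m.
\ee
It suffices to consider $r\le1$, because
\be\label{sym}
c(1-p)=2-c(p).
\ee
Indeed, replacing every reward $\xi$ by $1-\xi$ turns $V_n$ into $2n$ minus the value of the game in which the minimizer starts. That value is within $2$ of the minimum of independent copies of $V_{n-1}$, one for each child of the root.

Let $u$ be a front of speed $r=1$, and let $z=Nu$. Then $u(0)=g(qz(1)+pz(0))$. If the phase is $1/(4m)$, then $z(0)\ge3/4$, so $1/(4m)\le e^{-3mp/4}$ and $p<1/2$. If the phase is $1/2$, then $z(1)\le z(0)\le e^{-mq/2}$, so $1/2\ge1-me^{-mq/2}$ and $q<1/2$. Hence, $r=1$ is not free.

Now let $u$ be a front of speed $r<1$. We first check that
\be\label{p1}
p<p_1:=\frac{2\log(2m)}{m}.
\ee
Otherwise, $F(k)\le1/(2m)$ would imply $NF(k)\ge1/2$ and $TF(k+1)\le e^{-mp/2}\le1/(2m)$, for any nondecreasing $F$. Starting from a very negative $k$, we would get $u(k+j(Q-P))\le1/(2m)$ for all $j\ge0$, contradicting $u(+\infty)=1$.

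Set $F_t=T^tu$, and extend this to all $t\in\Z$ by $F_{t+Q}(k)=F_t(k-P)$. Let
\be
\Lambda=\frac1{5p_1}=\frac{m}{10\log(2m)},\qquad \eps=e^{-\Lambda}.
\ee
We claim that the front is steep, in the sense that
\be\label{steep}
F_t(k)>\eps\quad\hbox{ implies }\quad F_t(k+1)\ge1/2.
\ee
Suppose that this fails at $(t+1,k)$, and put $z=NF_t$. From $F_{t+1}(k)>\eps$ and \eqref{gb}, we get $z(k)\le2\Lambda/m\le1/2$, and so $F_t(k)\ge1/(2m)>\eps$. If we had $F_t(k+1)\ge1/2$, then $z(k+1)\le e^{-m/4}$ and
\[
F_{t+1}(k+1)\ge1-m\big(z(k+1)+pz(k)\big)\ge1-me^{-m/4}-2p\Lambda>1/2,
\]
which is false. Thus, \eqref{steep} fails at $(t,k)$ as well, and hence at all earlier times. This is impossible, since $F_t(k+1)\to1$ as $t\to-\infty$.

If $r$ is free, we may take fronts $u$ and $u'$ of phases $1/4$ and $1/3$ at the same $p$. By \eqref{steep}, both are at most $\eps$ at $k=-1$. Therefore, both $Nu$ and $Nu'$ lie in $[1-m\eps,1]$ for $k<0$, and in $[0,e^{-m/8}]$ for $k\ge0$. It follows that $\|Nu-Nu'\|\le m\eps$. As $N$ is $m$-Lipschitz,
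\be
\frac1{12}\le\|u-u'\|=\|Su-Su'\|\le m^{2Q}\eps.
\ee
This fails for large $m$ if $Q\le m/(25\log^2m)$. Together with Proposition~\ref{prop-speed} and \eqref{sym}, this gives the following.

\begin{thm}\label{thm-den}
There is $m_0$ such that, if $m=b+\lambda\ge m_0$, then every rational in $[0,2]$ with denominator at most $m/(25\log^2m)$ is locked for the game \eqref{game}.
\end{thm}

We have also shown that, for fixed $b$, each rational $r\in(0,1]$ is not free once $\lambda$ is large. Theorem~\ref{thm-main} and \eqref{sym} now yield the staircase.

\begin{thm}\label{thm-gw}
Consider the game \eqref{game} on the Galton--Watson tree with offspring law $b+\mathrm{Poisson}(\lambda)$, where $b\ge2$. Each rational in $[0,2]$ is locked for all but finitely many $\lambda\ge0$. In particular, for all but countably many $\lambda$, the limit $c(p)$ is a devil's staircase with a flat piece at every rational height.
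\end{thm}

\subsubsection*{Infinitely many flat pieces on the $b$-ary tree}

Let $\lambda=0$, let $m=b$ be large, and suppose that $r=1/Q$ is free for some $Q\ge2$. We keep the fronts $u,u'$ from above. Since $Q$ is now arbitrary, we replace the Lipschitz bound by a concavity argument. Write
\[
x_t=F_t(0),\qquad \ell=\frac{\log b}{b},\qquad \omega=q^b,\qquad \sigma=b^2\eps,\qquad \gamma=\sqrt\sigma,
\]
and let $x'_t$ be the sequence corresponding to $u'$. By \eqref{p1}, $\omega\ge b^{-3}$, while $\gamma$ is smaller than any power of $1/b$. Everything we say about $x_t$ also holds for $x_t'$, and all estimates are uniform in $Q$.

Since $f(s)\le(bs)^b$ and $u(-1)\le\eps$, \eqref{sand} gives $b^2F_t(-1)\le\sigma^{t+1}$ for $t\ge0$. The operator $T$ is $b^2$-Lipschitz, so $x_t$ almost follows a one-dimensional map:
\be\label{h}
h(x_t)\le x_{t+1}\le h(x_t)+\sigma^{t+1},\qquad h(y)=\omega(1-\zeta(y))^b,\qquad \zeta(y)=(1-qy)^b.
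\ee
The map $h$ is increasing and $b^2$-Lipschitz. We know that $x_0\ge1/4$ and $x_Q=u(-1)\le\eps$, and \eqref{h} gives $|x_1-\omega|\le\sigma$. Moreover,
\be\label{om}
\omega\le1.1\ell.
\ee
Otherwise, $\zeta(1.05\ell)\le b^{-1.04}$ would give $h(1.05\ell)>1.05\ell$, and $x_t$ would stay above $1.05\ell$.

Let us look at the last step of the period. With $z=NF_{Q-1}$, the phase of $u$ is
\be\label{last}
F_Q(1)=g(qz(1)+pz(0)).
\ee
If $x_{Q-1}\le\eps$, then $z(0)\ge1-b\eps$, and the phase is at most $\omega+\sigma<1/4$. Hence $x_{Q-1}>\eps$. As $f(\eps)\le\eps$, it follows that $x_t>\eps$ for all $0\le t<Q$. By \eqref{steep}, we also get $z(1)\le e^{-b/4}$. Comparing \eqref{last} for the two fronts, we find
\be\label{far}
|x_{Q-1}-x'_{Q-1}|\ge\frac{1}{20b^2}.
\ee
We will show that the left side is in fact much smaller.

A direct computation gives
\be\label{hp}
h'=qb^2\omega(1-\zeta)^{b-1}(1-qy)^{b-1},\qquad \frac{h''}{h'}=\frac{(b-1)q}{1-qy}\Big(\frac{b\zeta}{1-\zeta}-1\Big).
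\ee
Thus, $h$ is concave on $[y_*,1]$, where $y_*\ge\ell/2$ is defined by $\zeta(y_*)=1/(b+1)$. Once $x_t$ reaches $y_*$, it collapses quickly. Indeed, if $x_t\le y_*+\sigma$, then \eqref{om} gives $x_{t+1}\le0.45\ell$, then $x_{t+2}\le e^{-\sqrt b}+\sigma$, and finally $x_{t+3}\le(bx_{t+2})^b\le\eps$. Therefore,
\be\label{coll}
x_t\le y_*+\sigma\quad\hbox{ implies }\quad Q\le t+3.
\ee

Let $y_t$ and $w_t$ be the orbits of $h$ with $y_1=\omega+\gamma$ and $w_1=\omega-\gamma$. Since $\zeta\ge b^{-1.3}$ on $[0,1.2\ell]$, we have $y_1-y_2\ge\omega\zeta(y_1)\ge b^{-5}$. Hence $y_t$ decreases, and
\[
\kappa:=\frac{2\gamma}{y_1-y_2}\le2b^5\gamma<1.
\]
Let $\tau$ be the first $t\ge1$ with $y_{t+1}<y_*$, or $\tau=\infty$ if there is none. We claim that, for $1\le t\le\tau$,
\be\label{ind}
y_t-w_t\le\kappa(y_t-y_{t+1}),\qquad w_t\le x_t\le y_t-\gamma b^{-2t}.
\ee
This is true at $t=1$. Suppose that it holds at some $t<\tau$. Then $y_*\le y_{t+1}\le w_t\le y_t$. By concavity, the slope of $h$ over $[w_t,y_t]$ is at most its slope over $[y_{t+1},y_t]$, which gives the first inequality at $t+1$. The lower bound on $x_{t+1}$ follows from \eqref{h}. For the upper bound, note that $\omega\ge y_2\ge y_*\ge\ell/2$, so \eqref{hp} gives $h'\ge1/b$ on $[y_*,1.2\ell]$. Thus,
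\[
x_{t+1}\le y_{t+1}-\gamma b^{-2t-1}+\sigma^{t+1}\le y_{t+1}-\gamma b^{-2t-2},
\]
and \eqref{ind} follows by induction.

If $\tau$ were infinite, $x_t$ would never fall below $y_*$, so $\tau$ is finite. By \eqref{h} and \eqref{ind}, $x_{\tau+1}\le y_*+\sigma$, and \eqref{coll} gives $Q-1\le\tau+3$. Up to time $\tau$, we have $|x_t-x'_t|\le\kappa$ by \eqref{ind}. At most three further applications of \eqref{h} show that
\[
|x_{Q-1}-x'_{Q-1}|\le b^6(\kappa+3\sigma).
\]
This contradicts \eqref{far} for large $b$. Recalling \eqref{sym}, we conclude as follows.

\begin{thm}\label{thm-inf}
On the $b$-ary tree with $b$ sufficiently large, the values $1/Q$ and $2-1/Q$ are locked for every integer $Q\ge1$. In particular, $c$ has infinitely many flat pieces.
\end{thm}

\subsubsection*{Coupled map lattices and recursive medians}

For increasing $g$, the substitution $y_t=Ax_t$ turns the recursion $x_{t+1}=Nx_t$ into \eqref{cml}. Thus, a step initial condition in \eqref{cml} propagates at the speed $c(p)/2$. Let $g$ be admissible and increasing, with $g(1-y)=1-g(y)$. Suppose that
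\be\label{KE}
g'\le K,\qquad g(0.49)\le\eps\le0.01,\qquad K^{2Q}\eps<1/3.
\ee
We will show that $r=P/Q\in(0,2)$ is not free. Let $u$ be a front of speed $r$, and extend $x_t=N^tu$ to $t\in\Z$ by $x_{t+2Q}(k)=x_t(k-P)$.

First, $0.4\le p\le0.6$. If $p<0.4$, then $x_t(k)\ge1-\eps$ implies $x_{t+1}(k)\ge1-\eps$, which is incompatible with $r>0$. If $p>0.6$, then $x_t(k)\le\eps$ implies $x_{t+1}(k+1)\le\eps$, which is incompatible with $r<2$.

Next, $x_t(k)$ and $x_t(k+1)$ cannot both lie in $(\eps,1-\eps)$. If this happens at time $t+1$, then $Ax_t(k)$ and $Ax_t(k+1)$ lie in $(0.49,0.51)$. The value $x_t(k)$ is between them, and $q(x_t(k+1)-x_t(k))<0.02$. Hence, the same thing happens at time $t$, and so at all earlier times. This contradicts $x_t(k+1)\to1$ as $t\to-\infty$.

Therefore, a front of phase $1/3$ or $2/3$ has $u(-1)\le\eps$ and $u(1)\ge1-\eps$. This gives $Au(0)\le0.49$ and $Au(1)\ge0.51$, so that $Nu\le\eps$ for $k\le0$ and $Nu\ge1-\eps$ for $k\ge1$. If fronts with both phases existed at the same $p$, we would get $1/3\le K^{2Q}\eps$, contrary to \eqref{KE}.

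Now let $g_0$ be any admissible increasing map such that $g_0(1-y)=1-g_0(y)$ and $g_0$ is convex on $[0,1/2]$. An example is the majority of three votes, $g_0(y)=3y^2-2y^3$. Define
\be\label{tilt}
g_\lambda(y)=\frac{\int_0^yg_0'(s)e^{-\lambda(s-1/2)^2}\,ds}{\int_0^1g_0'(s)e^{-\lambda(s-1/2)^2}\,ds},\qquad\lambda\ge0.
\ee
Each $g_\lambda$ is symmetric, strictly convex on $[0,1/2]$ and has $g_\lambda'(0)=0$, so it is admissible. For $\lambda\ge1$, we have $g_\lambda'\le C\sqrt\lambda$ and $g_\lambda(0.49)\le C\sqrt\lambda\,e^{-\lambda/10^4}$. Thus, for each $Q$, condition \eqref{KE} holds for all large $\lambda$, and Theorem~\ref{thm-main} applies.

\begin{thm}\label{thm-cml}
Let $g_0$ be as above. For all but countably many $\lambda\ge0$, the front speed in the coupled map lattice \eqref{cml} with the local map \eqref{tilt} is a devil's staircase as a function of $p$, with a flat piece at every rational speed in $[0,1]$.
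\end{thm}

The same estimate covers the variant of \eqref{game} in which every vertex takes the median over an odd number $b$ of children. There, $g(y)=\Pm(\mathrm{Binomial}(b,y)>b/2)$, and we may take $K=b$ and $\eps=e^{-b/5000}$, by Hoeffding's inequality. Hence, for large $b$, all rationals in $[0,2]$ with denominator at most $b/(2\cdot10^4\log b)$ are locked.

\subsubsection*{The fair game on the binary tree}

Finally, let us show that free speeds do exist. Take $b=2$, $\lambda=0$ and $p=1/2$, the case in which the recursion has a continuum of fixed points~\cite{ARS}. Given any $u(0)\in(0,1)$, define $u$ on $\Z$ by
\be
1-u(k+1)=\big(1-\sqrt{u(k)}\big)^2.
\ee
This sequence increases from $0$ to $1$. Substitution into \eqref{ops} gives $Nu(k)=1-u(k)$ and then $Tu(k+1)=u(k)$. Thus, $u$ is a front of speed $1$ with an arbitrary phase, and the set $Z$ in Section~\ref{sec:lock} cannot be shown to be empty by any argument that uses only admissibility.

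Our proof does not locate the exceptional parameters in Theorem~\ref{thm-gw}. We do not know whether $\lambda=0$ is one of them when $b\ge3$. It seems plausible that the fair game on the binary tree is the only exception among regular trees.

\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Voting models and semilinear parabolic equations, Nonlinearity 36 (2023).

\bibitem{ARS} O. Angel, G. Ray and Y. Spinka, A noisy min-max game on trees, arXiv:2605.11539, 2026.

\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, SIAM J. Math. Anal. 16 (1985), 1207--1242.

\bibitem{CAV} R. Carretero-Gonz\'alez, D. K. Arrowsmith and F. Vivaldi, Mode-locking in coupled map lattices, Physica D 103 (1997), 381--403.

\bibitem{CF1} R. Coutinho and B. Fernandez, Extended symbolic dynamics in bistable CML: existence and stability of fronts, Physica D 108 (1997), 60--80.

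\bibitem{CF2} R. Coutinho and B. Fernandez, Fronts in extended systems of bistable maps coupled via convolutions, Nonlinearity 17 (2004), 23--47.

\bibitem{DK} L. Devroye and O. Kamoun, Random minimax game trees, in Random Discrete Structures, IMA Vol. Math. Appl. 76, Springer, 1996, 55--80.

\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, J. Eur. Math. Soc. 17 (2015), 2243--2288.

\bibitem{Herman} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem{HMP} A. Hoffman and J. Mallet-Paret, Universality of crystallographic pinning, J. Dynam. Differential Equations 22 (2010), 79--119.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{KM} D. E. Knuth and R. W. Moore, An analysis of alpha-beta pruning, Artificial Intelligence 6 (1975), 293--326.

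\bibitem{KRZ} X. Kriechbaum, L. Ryzhik and O. Zeitouni, Voting models and tightness for a family of recursion equations, Electron. Commun. Probab. 29 (2024).

\bibitem{Nau} D. S. Nau, An investigation of the causes of pathology in games, Artificial Intelligence 19 (1982), 257--278.

\bibitem{Sch} H. H. Schaefer, Banach Lattices and Positive Operators, Springer, 1974.

\end{thebibliography}

\end{document}
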